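\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\df}[1]{\textsl{#1}}
\newcommand{\cut}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{A Short Route to the Tropical Intersection Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Allermann and Rau that the intersection product of tropical cycles in $\RR^n$ is commutative, bilinear and associative. It rests on one cancellation at the corner of a polyhedron and uses no projection formula, generic displacement or toric geometry. The same tools prove their B\'ezout theorem.
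\end{abstract}

\maketitle

\section{Introduction}

Two tropical cycles in $\RR^n$ can be multiplied whatever their relative position, and the result is an actual cycle. Allermann and Rau \cite{AR} construct $C\cdot D$ by applying the functions $\max\{0,x_i-y_i\}$ to $C\times D$ and pushing the result forward to $\RR^n$. Their main theorem \cite[theorem 9.10]{AR} says that this product is commutative, bilinear and associative. They conclude with a B\'ezout theorem \cite[theorem 9.16]{AR}.

The substantial points are that $C\cdot D$ is balanced and that the product is associative. Besides the commutativity of divisors, the proof in \cite{AR} uses three things: the push-forward along arbitrary morphisms, whose balancing is taken from \cite{GKM}; the projection formula; and the fact that a product of divisors acts in a way that depends only on the cycle it cuts out of the ambient space. We show that none of the three is needed. The first two disappear if one embeds $\RR^n$ as a diagonal instead of projecting onto it. The third disappears if the triple diagonal is described by $x=y$ and $y=z$, because both bracketings of $C\cdot D\cdot E$ then apply the same $2n$ functions to $C\times D\times E$. Associativity becomes a special case of the identity which shows that divisors are balanced.

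The paper has three parts. Section \ref{sec-divisors} proves that identity. Section \ref{sec-product} deduces the main theorem (theorem \ref{thm-main}), on the level of cycles and for arbitrary integer weights. Section \ref{sec-bezout} proves B\'ezout's theorem (theorem \ref{thm-bezout}) with one explicit translation, which reduces it to the case of coordinate subspaces. We assume only elementary facts about polyhedra; no result of the articles cited is used in a proof.

Several other proofs of the main theorem are known. One can identify the product with the cup product on toric varieties \cite{FS,K}. Jensen and Yu \cite[theorem 2.14]{JY} argue combinatorially with stable intersections. They need the balancing of images under linear maps and three further lemmas on intersections with linear spaces, all proved in an appendix. Mihatsch \cite{M} extends the product to $\delta$-forms and derives associativity from a projection formula.

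We borrow the following ideas. Reduction to the diagonal is classical \cite[chapter 8]{F} and underlies \cite{AR} and \cite{JY}. Fran\c{c}ois and Rau \cite[section 4]{FR} observe that the cycle defining $C\cdot D$ lies in the diagonal, but refer to the earlier proof for associativity; compare also \cite[lemma 2.9]{JY}. The use of orthogonal normal vectors to let functions act on unbalanced complexes, and the testing of balancing by linear functions, are due to Botero, Burgos Gil and Sombra \cite[section 3]{BBS}. Proposition \ref{prop-comm} is a lattice version of their argument, with the cancellation written in the form $\partial^2=0$ used by Esterov \cite[section 2]{E}. Proving B\'ezout's theorem by moving one cycle far away goes back to \cite{RGST} and \cite{AR}, and lemma \ref{lemma-move} follows \cite[lemmas 8.3 and 9.14]{AR}. A more general B\'ezout theorem is proved in \cite{AHR} by means of recession fans and rational equivalence. Our contributions are the direct passage from proposition \ref{prop-comm} to associativity, and a proof of B\'ezout's theorem that needs no general position argument.

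\section{Weighted complexes and their divisors}\label{sec-divisors}

All polyhedra in $\RR^N$ are given by finitely many inequalities $f\le b$ with $f$ an integer linear form and $b\in\RR$. An \df{integer affine} map has an integer linear part and an arbitrary real constant term. For a polyhedron $\sigma$ let $V_\sigma$ be the linear space parallel to it and $\Lambda_\sigma:=V_\sigma\cap\ZZ^N$.

We write $\tau<\sigma$ if $\tau$ is a face of $\sigma$ of codimension one. In this case $u_{\sigma/\tau}$ denotes the generator of $\Lambda_\sigma/\Lambda_\tau$ pointing into $\sigma$. The \df{normal vector} $v_{\sigma/\tau}\in V_\sigma$ is the unique vector that represents $u_{\sigma/\tau}$ modulo $V_\tau$ and is orthogonal to $V_\tau$. It need not be integral.

\begin{definition}[Weighted complexes and cycles]
A \df{weighted complex} $Z$ of dimension $k$ is a finite polyhedral complex of dimension at most $k$ with a real weight $\omega(\sigma)$ on each $k$-dimensional cell. Cells of dimension $k$ and $k-1$ are called \df{facets} and \df{ridges}. The \df{support} $|Z|$ is the union of the facets of non-zero weight. We identify weighted complexes that differ by subdivisions or by cells not contained in the support. Subdividing along hyperplanes puts any two of them on a common complex, where they can be added.

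We call $Z$ \df{balanced} if $\sum_{\sigma>\tau}\omega(\sigma)u_{\sigma/\tau}=0$ in $\RR^N/V_\tau$ for every ridge $\tau$, or equivalently $\sum_{\sigma>\tau}\omega(\sigma)v_{\sigma/\tau}=0$. A \df{cycle} is a balanced complex with integer weights. The $k$-dimensional cycles form the group $Z_k(\RR^N)$, which is zero for $k<0$.
\end{definition}

These are the cycle groups of \cite{AR}, since the slightly more general complexes allowed there become ordinary ones after subdividing along hyperplanes.

\begin{definition}[Divisors]
Let $Z$ be a weighted complex of dimension $k$, balanced or not. A \df{rational function} on $Z$ is a continuous function $\varphi:|Z|\to\RR$ that is integer affine on each cell $\sigma$ of some subdivision, say with linear part $\varphi_\sigma$. Its \df{divisor} $\varphi\cdot Z$ is the $(k-1)$-skeleton of this subdivision with weights
\begin{equation}\label{eq-div}
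\omega_\varphi(\tau):=\sum_{\sigma>\tau}\omega(\sigma)\,\varphi_\sigma(v_{\sigma/\tau}).
\end{equation}
\end{definition}

Further subdivision does not change $\varphi\cdot Z$. A piece of an old ridge keeps its weight, and at a new ridge inside an old facet the two terms of \eqref{eq-div} cancel.

\begin{remark}\label{rem-div}
We read off three properties from \eqref{eq-div}.
\begin{enumerate}
\item The divisor is additive in $\varphi$ and in $Z$. It is also local: $\omega_\varphi(\tau)$ depends only on $\varphi$ and $Z$ near any one relative interior point of $\tau$.
\item For an integer linear form $\lambda$ we have $\omega_\lambda(\tau)=\lambda\big(\sum_{\sigma>\tau}\omega(\sigma)v_{\sigma/\tau}\big)$. So $Z$ is balanced if and only if $\lambda\cdot Z=0$ for all such $\lambda$.
\item If $Z$ is balanced and $w_\sigma\in V_\sigma$ are any representatives of the $u_{\sigma/\tau}$, then
\begin{equation}\label{eq-AR}
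\omega_\varphi(\tau)=\sum_{\sigma>\tau}\omega(\sigma)\varphi_\sigma(w_\sigma)-\varphi_\tau\Big(\sum_{\sigma>\tau}\omega(\sigma)w_\sigma\Big).
\end{equation}
Indeed, the right side does not change when a vector of $V_\tau$ is added to some $w_\sigma$, and for $w_\sigma=v_{\sigma/\tau}$ it is \eqref{eq-div}. Thus on cycles our divisor is that of \cite[definition 3.4]{AR}. Choosing $w_\sigma\in\Lambda_\sigma$ shows that its weights are then integers.
\end{enumerate}
\end{remark}

\begin{proposition}[Commutativity and balancing]\label{prop-comm}
Let $\varphi,\psi$ be rational functions on a weighted complex $Z$. Then $\psi\cdot(\varphi\cdot Z)=\varphi\cdot(\psi\cdot Z)$. If $Z$ is a cycle, so is $\varphi\cdot Z$.
\end{proposition}

\begin{proof}
A face $\theta$ of codimension two of a polyhedron $\sigma$ lies in exactly two faces $\tau,\tau'<\sigma$. We claim that
\begin{equation}\label{eq-corner}
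v_{\tau/\theta}\wedge v_{\sigma/\tau}+v_{\tau'/\theta}\wedge v_{\sigma/\tau'}=0.
\end{equation}
All four vectors lie in the plane $V_\sigma\cap V_\theta^\perp\cong V_\sigma/V_\theta$. A generator of $\Lambda_\tau/\Lambda_\theta$ and a lift of a generator of $\Lambda_\sigma/\Lambda_\tau$ form a basis of $\Lambda_\sigma/\Lambda_\theta$, and their wedge product is unchanged if a real multiple of the first is added to the second. So the first summand generates $\bigwedge^2(\Lambda_\sigma/\Lambda_\theta)\cong\ZZ$. It is a positive multiple of $v_{\tau/\theta}\wedge v_{\tau'/\theta}$, since $v_{\sigma/\tau}$ and $v_{\tau'/\theta}$ point to the same side of $\tau$. Exchanging $\tau$ and $\tau'$ shows that the second summand is the opposite generator. This proves \eqref{eq-corner}.

Now subdivide $Z$ so that $\varphi$ and $\psi$ are affine on all cells. By \eqref{eq-div}, a cell $\theta$ of codimension two in $Z$ has weight
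\[
\sum_{\sigma}\omega(\sigma)\sum_{\tau:\ \theta<\tau<\sigma}\psi_\sigma(v_{\tau/\theta})\,\varphi_\sigma(v_{\sigma/\tau})
\]
in $\psi\cdot(\varphi\cdot Z)$. Subtracting the same expression with $\varphi$ and $\psi$ exchanged leaves
\[
\sum_{\sigma}\omega(\sigma)\,(\psi_\sigma\wedge\varphi_\sigma)\Big(\sum_{\tau:\ \theta<\tau<\sigma}v_{\tau/\theta}\wedge v_{\sigma/\tau}\Big),
\]
which is zero by \eqref{eq-corner}. Finally, if $Z$ is a cycle, then $\lambda\cdot(\varphi\cdot Z)=\varphi\cdot(\lambda\cdot Z)=0$ for every integer linear form $\lambda$. So $\varphi\cdot Z$ is a cycle by remark \ref{rem-div} (b) and (c).
\end{proof}

We need two rules for changing the ambient space. The product $Z\times W$ of two cycles has facets $\sigma\times\rho$ of weight $\omega(\sigma)\omega(\rho)$. An \df{embedding} is an integer affine map $j:\RR^N\to\RR^M$ whose linear part has an integer left inverse. We write $j(Z)$ for the complex of the cells $j(\sigma)$, with unchanged weights.

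\begin{lemma}[Products and embeddings]\label{lemma-rules}
Let $Z$ and $W$ be cycles.
\begin{enumerate}
\item $Z\times W$ is a cycle. A rational function $\varphi$ on $Z$, regarded as a function on $Z\times W$, satisfies $\varphi\cdot(Z\times W)=(\varphi\cdot Z)\times W$. The same holds for the second factor.
\item An embedding $j$ induces a bijection from the cycles in $\RR^N$ to the cycles supported in $j(\RR^N)$. A rational function $\varphi$ on $j(Z)$ satisfies $\varphi\cdot j(Z)=j\big((\varphi\circ j)\cdot Z\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The ridges of $Z\times W$ are the $\tau\times\rho$ with $\tau$ a ridge of $Z$ and the $\sigma\times\kappa$ with $\kappa$ a ridge of $W$. Their normal vectors are $(v_{\sigma/\tau},0)$ and $(0,v_{\rho/\kappa})$. Hence $Z\times W$ is balanced, and \eqref{eq-div} gives these ridges the weights $\omega_\varphi(\tau)\omega(\rho)$ and $0$ respectively.

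(b): The linear part of $j$ maps each $\Lambda_\sigma$ isomorphically onto $\Lambda_{j(\sigma)}$, and so maps $u_{\sigma/\tau}$ to $u_{j(\sigma)/j(\tau)}$. Thus the balancing condition and formula \eqref{eq-AR} read the same for $Z$ and $j(Z)$.
\end{proof}

\section{The intersection product in $\RR^n$}\label{sec-product}

The product is built from the divisors of functions with a single bend.

\begin{definition}[Hyperplane sections]
For a cycle $Z$ in $\RR^N$ and an integer affine map $f=(f_1,\dots,f_m):\RR^N\to\RR^m$ we set
\[
\cut{f}Z:=\max\{0,f_1\}\cdots\max\{0,f_m\}\cdot Z.
\]
\end{definition}

By proposition \ref{prop-comm} the operators $\cut{f}$ take cycles to cycles and commute with each other.

\begin{lemma}\label{lemma-cut}
For $Z$ and $f$ as above, and $x$ the identity map of $\RR^n$, we have:
\begin{enumerate}
\item $\cut{-f}Z=\cut{f}Z$,
\item $\cut{f}Z$ is supported in $|Z|\cap f^{-1}(0)$,
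\item $\cut{x}\RR^n$ is the origin with weight $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By remark \ref{rem-div}, the divisor of a function on a cycle vanishes wherever the function is locally affine on $\RR^N$. This gives (a), as $\max\{0,f_i\}-\max\{0,-f_i\}=f_i$. It also gives (b), as $\max\{0,f_i\}$ is locally affine outside $f_i^{-1}(0)$. Part (c) is \eqref{eq-div} for $n=1$ and follows in general from lemma \ref{lemma-rules} (a).
\end{proof}

\begin{construction}[The intersection product]
Let $C\in Z_k(\RR^n)$ and $D\in Z_l(\RR^n)$, and let $(x,y)$ be the coordinates on $\RR^n\times\RR^n$. The product of \cite[definition 9.3]{AR} is
\[
C\cdot D:=\pi_*\big(\cut{x-y}(C\times D)\big),\qquad \pi(x,y):=x.
\]
Here $\pi_*$ lets each facet $\sigma$ on which $\pi$ is injective contribute $\pi(\sigma)$ with weight $\omega(\sigma)\,[\Lambda_{\pi(\sigma)}:\pi(\Lambda_\sigma)]$.

Let $\delta$ be the embedding $x\mapsto(x,x)$. By lemma \ref{lemma-cut} (b) and lemma \ref{lemma-rules} (b), we have $\cut{x-y}(C\times D)=\delta(F)$ for a unique cycle $F\in Z_{k+l-n}(\RR^n)$. On the diagonal $\pi$ is inverse to $\delta$, so all the indices are $1$ and $\pi_*\delta(F)=F$. Hence $C\cdot D$ is a cycle, and it is determined by
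\begin{equation}\label{eq-product}
\delta(C\cdot D)=\cut{x-y}(C\times D).
\end{equation}
\end{construction}

From now on we use only this equation.

\begin{theorem}[{\cite[theorem 9.10]{AR}}]\label{thm-main}
All cycles $C,C'\in Z_k(\RR^n)$, $D\in Z_l(\RR^n)$ and $E\in Z_m(\RR^n)$ satisfy
\begin{enumerate}
\item $C\cdot D=D\cdot C$,
\item $(C+C')\cdot D=C\cdot D+C'\cdot D$,
\item $(C\cdot D)\cdot E=C\cdot(D\cdot E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): Apply the embedding $(x,y)\mapsto(y,x)$ to \eqref{eq-product}. It fixes the left side. By lemma \ref{lemma-rules} (b) and lemma \ref{lemma-cut} (a) it turns the right side into $\cut{y-x}(D\times C)=\delta(D\cdot C)$.

(b): The right side of \eqref{eq-product} is additive in $C$.

(c): Let $(x,y,z)$ be the coordinates on $(\RR^n)^3$, and consider the embeddings $j_1(x,y):=(x,x,y)$ and $j_2(x,y):=(x,y,y)$. Both $(y-z)\circ j_1$ and $(x-y)\circ j_2$ equal $x-y$. Therefore
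\begin{align*}
j_1\delta\big((C\cdot D)\cdot E\big)&=\cut{y-z}\big(\delta(C\cdot D)\times E\big)=\cut{y-z}\cut{x-y}(C\times D\times E),\\
j_2\delta\big(C\cdot(D\cdot E)\big)&=\cut{x-y}\big(C\times\delta(D\cdot E)\big)=\cut{x-y}\cut{y-z}(C\times D\times E).
\end{align*}
In each line the first equality is \eqref{eq-product} with lemma \ref{lemma-rules} (b), and the second is \eqref{eq-product} with lemma \ref{lemma-rules} (a). The right sides agree by proposition \ref{prop-comm}, and $j_1\delta=j_2\delta$ is the embedding $x\mapsto(x,x,x)$.
\end{proof}

The following two facts are steps towards the theorem in \cite{AR}. We did not need them, but they follow from \eqref{eq-product} in the same way.

\begin{corollary}[Unit and divisors]
Let $C,D$ be cycles in $\RR^n$ and $\varphi$ a rational function on $C$. Then $\RR^n\cdot C=C$ and $(\varphi\cdot C)\cdot D=\varphi\cdot(C\cdot D)$.
\end{corollary}

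\begin{proof}
The embedding $j(x,y):=(x+y,y)$ maps $\RR^n\times C$ to itself, and $(x-y)\circ j=x$. By lemmas \ref{lemma-rules} and \ref{lemma-cut} (c),
\[
\delta(\RR^n\cdot C)=j\big(\cut{x}(\RR^n\times C)\big)=j(\{0\}\times C)=\delta(C).
\]
By lemma \ref{lemma-rules} and proposition \ref{prop-comm}, $\delta$ maps both $(\varphi\cdot C)\cdot D$ and $\varphi\cdot(C\cdot D)$ to $\varphi(x)\cdot\cut{x-y}(C\times D)$.
\end{proof}

\section{Degrees and B\'ezout's theorem}\label{sec-bezout}

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$ and $e_0:=-e_1-\dots-e_n$. For $I\subsetneq\{0,\dots,n\}$ let $\sigma_I$ be the cone spanned by the $-e_i$ with $i\in I$. The cones with $|I|\le k$ form a complex $L^n_k$, whose facets we give weight $1$. It is a cycle, because $-e_j$ represents $u_{\sigma_{I\cup\{j\}}/\sigma_I}$ and $\sum_{j\notin I}e_j\in V_{\sigma_I}$.

\begin{definition}[Degrees and $\PP^n$-generic cycles]\label{def-generic}
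The \df{degree} of a zero-dimensional cycle is the sum of its weights. The degree of $C\in Z_k(\RR^n)$ is $\deg(C):=\deg(C\cdot L^n_{n-k})$. As in \cite{AR}, we call $C$ \df{$\PP^n$-generic} if each facet of non-zero weight lies in a set $P+\sigma_I$, where $P$ is a polytope and $\dim P+|I|=k$.
\end{definition}

This condition survives subdivision, and $L^n_k$ satisfies it.

\begin{lemma}[Moving the hyperplanes]\label{lemma-move}
Let $Z\in Z_m(\RR^N)$ and let $f:\RR^N\to\RR^m$ be integer affine. Then $\deg(\cut{f-a}Z)$ does not depend on $a\in\RR^m$.
\end{lemma}

\begin{proof}
It suffices to change one coordinate $a_i$ to $b_i$, and by proposition \ref{prop-comm} we may apply the $i$-th function last. The degree then changes by $\deg(\varphi\cdot\Gamma)$, where $\Gamma$ is a one-dimensional cycle and $\varphi=\max\{0,f_i-b_i\}-\max\{0,f_i-a_i\}$ is bounded. Add up the weights \eqref{eq-div} edge by edge. The two ends of a bounded edge contribute opposite amounts, and on an unbounded edge $\varphi$ has slope zero. So $\deg(\varphi\cdot\Gamma)=0$.
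\end{proof}

Next we show that, far out in suitable directions, a $\PP^n$-generic cycle is a sum of parallel planes.

\begin{construction}[The planes at infinity]\label{constr-planes}
Let $C\in Z_k(\RR^n)$ be $\PP^n$-generic, and choose $c>0$ such that all the polytopes $P$ of definition \ref{def-generic} lie in $[-c,c]^n$. A point $x$ of a facet $\sigma\subseteq P+\sigma_I$ has coordinates
\begin{equation}\label{eq-point}
x_i=p_i+s_0-s_i,\qquad\text{where } p\in P,\quad s_0,\dots,s_n\ge0,\quad s_i=0\text{ for } i\notin I.
\end{equation}
In particular at most $k$ of the $s_i$ are non-zero. If $x$ lies in
\[
U:=\{x\in\RR^n\mid x_1,\dots,x_k<-c\},
\]
then $s_1,\dots,s_k>0$. So $I=\{1,\dots,k\}$, $P$ is a point, and $\sigma$ lies in a plane $\RR^k\times\{\alpha\}$ with $\alpha\in[-c,c]^{n-k}$.

Thus in $U$ the cycle $C$ is supported on finitely many disjoint planes. Fill these up with facets of weight zero. The balancing condition says that within $U$ the weight does not jump across any ridge of such a plane. Each plane meets $U$ in a relatively open convex set, which is not disconnected by the cells of codimension at least two. So the weight is constant on this set, that is,
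\[
C=\RR^k\times A\quad\text{on } U
\]
for a unique $A\in Z_0(\RR^{n-k})$. The cycle $A$ is supported in $[-c,c]^{n-k}$ and does not change when $c$ is enlarged. For $C=L^n_k$ it is the origin with weight $1$.
\end{construction}

\begin{theorem}[{B\'ezout's theorem, \cite[theorem 9.16]{AR}}]\label{thm-bezout}
If $C\in Z_k(\RR^n)$ and $D\in Z_{n-k}(\RR^n)$ are $\PP^n$-generic, then $\deg(C\cdot D)=\deg(C)\cdot\deg(D)$.
\end{theorem}

\begin{proof}
Choose $c$ large enough for both cycles, and let $U$ and $A$ be as in construction \ref{constr-planes}. The same construction with the last $n-k$ coordinates gives a zero-dimensional cycle $B$ supported in $[-c,c]^k$ such that
\[
D=B\times\RR^{n-k}\quad\text{on } U':=\{y\in\RR^n\mid y_{k+1},\dots,y_n<-c\}.
\]
It suffices to prove
\begin{equation}\label{eq-AB}
\deg(C\cdot D)=\deg(A)\cdot\deg(B).
\end{equation}
Indeed, \eqref{eq-AB} for the pair $(C,L^n_{n-k})$ says $\deg(C)=\deg(A)$. For the pair $(L^n_k,D)$ it says $\deg(D)=\deg(B)$, by theorem \ref{thm-main} (a).

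Let $a:=(-5c,\dots,-5c,5c,\dots,5c)$, with $k$ negative entries. Suppose that $x\in|C|$ and $y\in|D|$ satisfy $x-y=a$. Writing $x_i=p_i+s_0-s_i$ and $y_i=q_i+r_0-r_i$ as in \eqref{eq-point}, we get
\[
s_i\ge 3c+(s_0-r_0)\quad\text{for }1\le i\le k,\qquad
r_i\ge 3c+(r_0-s_0)\quad\text{for }k<i\le n.
\]
If $s_0\ge r_0$, then $s_1,\dots,s_k>0$, which forces $s_0=0$. If $r_0\ge s_0$, then $r_{k+1},\dots,r_n>0$, which forces $r_0=0$. In either case $s_0=r_0=0$, and the inequalities give $x\in U$ and $y\in U'$. By lemma \ref{lemma-cut} (b), the cycle $\cut{x-y-a}(C\times D)$ is therefore supported in $U\times U'$.

On this open set $C\times D$ equals $\RR^k\times A\times B\times\RR^{n-k}$, a sum of planes $\RR^k\times\{\alpha\}\times\{\beta\}\times\RR^{n-k}$ whose weights add up to $\deg(A)\cdot\deg(B)$. The map $x-y-a$ sends each of these planes bijectively to $\RR^n$, and its inverse is an embedding. By lemma \ref{lemma-rules} (b) and lemma \ref{lemma-cut} (c), the operator $\cut{x-y-a}$ turns the plane into a single point of the same weight. This point has $x_i\le-4c$ for $i\le k$ and $y_i\le-4c$ for $i>k$, so it lies in $U\times U'$. Now \eqref{eq-product}, lemma \ref{lemma-move} and the locality of divisors give
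\[
\deg(C\cdot D)=\deg\big(\cut{x-y-a}(C\times D)\big)=\deg(A)\cdot\deg(B).\qedhere
\]
\end{proof}

\end{document}
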